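\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mbox{$e^-e^-$}}
\newcommand{\ep}{\mbox{$e^+e^-$}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathrm{Prob}}
\newtheorem{result}{Result}

\begin{document}

\begin{center}
{\Large\bf Discovering and Weighing Selectrons\\ with Radiating Electron Beams}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The beams of a linear collider lose an unknown amount of energy before they collide, and this invalidates the usual event-by-event mass bounds for selectron pairs. We find the exact bound which survives arbitrary unobserved radiation. From it we build a search which needs neither the shape of the beam spectrum nor that of the background. For narrow selectrons and an ideal detector, a luminosity $L$ at one fixed energy determines both the selectron and the neutralino mass with an error of order $L^{-2/(1+2\eta)}$, where $\eta\approx0.12$ is the soft photon exponent. The endpoint method gives $L^{-1}$ even without radiation. We prove that our exponent cannot be improved under the same assumptions. Selectrons of small velocity $\beta$ are discovered in \ee\ collisions with $L\sim\beta^{-1-2\eta}$, over any background of bounded density. In \ep\ collisions, every analysis of the corresponding P-wave signal needs at least $\beta^{-4-4\eta}/\ln(1/\beta)$, up to a constant factor.
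\end{abstract}

\section{Introduction}

A linear collider can be run with two electron beams, and this mode is a natural place to look for selectrons \cite{KL}. Cuypers, van Oldenborgh and R\"uckl \cite{COR} argued that it is superior to \ep\ annihilation, because its backgrounds are small and can almost be removed by polarization and an energy cut. They also obtained the neutralino mass from the endpoints of the electron spectrum. The effects of initial state radiation and beamstrahlung were left open.

Three later developments concern us here. First, selectron pairs are produced in an S wave in \ee\ collisions. Threshold scans, studied with radiation and widths included, then measure the selectron mass to better than one per mil \cite{FP,FMZ}. They require a tuned beam energy and constrain the neutralino mass only weakly. Second, the region of masses compatible with a single event is known when the momentum of the pair is known \cite{FF,HKSS}, and several variables have been derived from its boundary \cite{HKSS,Xiang,Yang,Bobrov}. Near their edges, those of Ref.~\cite{HKSS} were found to gain a factor of 2 to 3 in statistics over the energy spectrum. In Refs.~\cite{HKSS,Yang} the distortion due to radiation is estimated by simulation. The variable $m_{T2}$ \cite{MT2} is immune to collinear losses, but it bounds the selectron mass only from below. Third, events accumulate at the boundary of the visible phase space \cite{Kim}, so that their boundary curves focus on the true masses \cite{KMS}.

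We take the idea of a focus from Ref.~\cite{KMS}. That a singular density can be located faster than $1/N$ from $N$ events is a classical fact of statistics \cite{IK}. The obstacle to using it here is that radiation moves events across the boundary in both directions, by amounts whose distribution is not precisely known. We remove this obstacle by finding the part of the boundary which radiation cannot cross outwards. To our knowledge this bound is new, as are the mass estimator based on it and the matching upper and lower limits which we prove. They establish the advantage of the \ee\ mode near threshold without assuming that its background is small.

We first describe the beams and list our assumptions. Section 4 solves the kinematics with radiation. Section 5 treats discovery and mass determination in \ee\ collisions, and section 6 bounds what can be achieved in \ep\ collisions. We end with a summary which includes the limitations of the study. All results are analytic.

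\section{Electron Beams}

Let $E=\sqrt s/2$ be the nominal beam energy and $P=(2E,\mathbf 0)$. The selectron pair carries the momentum $P-K$, where $K$ is the total momentum of the unobserved radiation. We call a vector \emph{causal} if it lies in the closed forward light cone. The vector $K$ is causal, and we do not restrict its direction. It has two sources:
\begin{enumerate}
\item Initial state radiation. Each beam loses less than a small fraction $x$ of its energy with a probability of about $x^{\eta/2}$, where \cite{KF}
\begin{equation}
\eta=\frac{2\alpha}{\pi}\Big(\ln\frac{s}{m_e^2}-1\Big)\approx0.124
\qquad\mbox{at }\sqrt s=500\mbox{ GeV}.
\end{equation}
\item Beamstrahlung. Its spectrum depends on the machine, but a finite fraction of the electrons emits no photon \cite{Chen}. It therefore changes the normalization at small losses and not the exponent.
\end{enumerate}
The only property of the spectrum which our search needs is that, for some $\rho>0$ and $\eta\ge0$,
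\begin{equation}
\Prob\,(K^0\le x\sqrt s)\ \ge\ \rho\,x^\eta\qquad(0<x\le1).
\label{soft}
\end{equation}
Beams which do not radiate have $\eta=0$. We write
\[
\gamma=\tfrac12+\eta .
\]

\section{Supersymmetry Parameters and Backgrounds}

Let $M$ be the selectron mass and $m<M$ the mass of the invisible neutralino. The signal is
\[
\boxed{e^-e^-\to\tilde e^-\tilde e^-\to e^-e^-\tilde\chi^0_1\tilde\chi^0_1}
\]
An event consists of two massless momenta $p_i=E_i(1,\bn_i)$, labelled at random. We ignore the set of measure zero where $\bn_1\times\bn_2=0$. We use two parametrizations of the masses:
\begin{equation}
\beta^2=1-\frac{M^2}{E^2},\quad \eps=\frac{M^2-m^2}{2E}
\qquad\mbox{and}\qquad
d=E\eps,\quad b=\frac{M^2}{2d}\ge1 .
\end{equation}
A hat denotes a quantity in the rest frame of the pair. Our assumptions are the following:
\begin{enumerate}
\item Both selectrons are on shell and decay isotropically into $e\tilde\chi^0_1$. The electron momenta are measured exactly.
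\item The production cross section, including branching ratios, obeys $d\sigma/d\Omega\ge A\hat\beta/4\pi$ for some $A>0$.
\item Signal and background events form independent Poisson processes. The background cross section obeys
\begin{equation}
d\sigma_B\le B\,d\omega,\qquad
d\omega=\frac{dE_1}{E_1}\frac{dE_2}{E_2}\frac{d\Omega_1}{4\pi}\frac{d\Omega_2}{4\pi},
\label{bg}
\end{equation}
for some finite $B$, and is otherwise unknown.
\item The acceptance is that of Ref.~\cite{COR}: rapidities below 3 in modulus, $E_i>5$ GeV, and an acoplanarity above $2^\circ$.
\item The masses lie in the range $0\le\beta\le0.95$, $10\mbox{ GeV}\le\eps\le E/2$.
\end{enumerate}
The first assumption is the narrow width approximation with an ideal detector, as in Ref.~\cite{COR}. The second expresses S-wave production. For example, bino exchange gives a cross section proportional to $\hat\beta\,m^2[(m^2-\hat t)^{-1}+(m^2-\hat u)^{-1}]^2$ \cite{FP}, which satisfies it for $m>0$. The third allows resonances of finite width and any ratio $B/A$. Processes confined to a surface in phase space, such as M\o ller scattering, must be removed by cuts. The numbers in the last two assumptions are chosen for definiteness.

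\section{Kinematics}

\subsection{Without Radiation}

For a trial value $\eps'>0$, define the vector $\bv=\bv(\eps')$ in the plane of $\bn_1$ and $\bn_2$ by
\begin{equation}
z_1\equiv1-\bv\cdot\bn_1=\frac{\eps'}{E_1},\qquad
z_2\equiv1+\bv\cdot\bn_2=\frac{\eps'}{E_2}.
\label{vdef}
\end{equation}
These equations are linear, so
\begin{equation}
\bv(\eps')-\ba\ \propto\ \eps',\qquad
\ba=\frac{\bn_1-\bn_2}{1-\bn_1\cdot\bn_2},\qquad
|\ba|=\frac1{\sin(\theta_{12}/2)},
\label{adef}
\end{equation}
where $\theta_{12}$ is the opening angle. At fixed directions we can trade the two energies for $\bv$:
\begin{equation}
d\omega=\frac{S\,d^2v}{z_1z_2}\,\frac{d\Omega_1}{4\pi}\frac{d\Omega_2}{4\pi},
\qquad S=|\bn_1\times\bn_2| .
\label{jac}
\end{equation}

If $K=0$, the selectrons have velocities $\pm\beta\bn$ and $E_{1,2}=\eps/(1\mp\beta\bn\cdot\bn_{1,2})$. Hence $\bv(\eps)$ is the projection of $\beta\bn$ on the electron plane. This gives the known bound \cite{HKSS,Xiang}
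\begin{equation}
M^2\le E^2\,[1-\bv(\eps)^2].
\label{old}
\end{equation}
The electron directions have the densities $(1-\beta^2)/(4\pi z_i^2)$. The two directions $\bn$ with a given projection cover the solid angle $2d^2v/(\beta\sqrt{\beta^2-\bv^2})$. For $d\sigma/d\Omega=A\beta/4\pi$ we therefore have, on the disc $|\bv|<\beta$,
\begin{equation}
d\sigma=\frac{A}{2\pi}\,\frac{(1-\beta^2)^2}{z_1^2z_2^2}\,
\frac{d^2v}{\sqrt{\beta^2-\bv^2}}\,\frac{d\Omega_1}{4\pi}\frac{d\Omega_2}{4\pi}.
\label{dens}
\end{equation}

Radiation destroys the bound (\ref{old}). Suppose that both beams lose so much energy that the selectrons are produced at rest. Then $E_i=d/M$ and $\bv(\eps)=(1-M/E)\,\ba$, which is arbitrarily long at small opening angles. One such event would exclude the true masses.

\subsection{With Radiation}

\begin{result}
Put $W=P-b\,(p_1+p_2)$ and $X_i=W\cdot p_i-d$. An event is compatible with the masses $(M,m)$ and some causal $K$ if and only if $X_1\ge0$, $X_2\ge0$, $W^2\ge0$ and
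\begin{equation}
\boxed{\ \sqrt{X_1X_2}+\sqrt{\tfrac12\,(p_1\cdot p_2)\,W^2}\ \ge\ d\ }
\label{new}
\end{equation}
\end{result}

To prove this, let $Y_i$ be the selectron momenta and put $q_i=Y_i-b\,p_i$. The mass shell conditions are $Y_i^2=2bd$ and $Y_i\cdot p_i=d$. Together with momentum conservation they are equivalent to
\begin{equation}
q_i^2=0,\qquad q_i\cdot p_i=d,\qquad W=q_1+q_2+K .
\label{null}
\end{equation}
Since $d>0$, the $q_i$ are causal. So are the neutralino momenta $q_i+(b-1)p_i$.

Assume first that (\ref{null}) holds. Products of causal vectors are non-negative, so
\[
X_1\ge p_1\cdot q_2,\qquad X_2\ge p_2\cdot q_1,\qquad W^2\ge2\,q_1\cdot q_2 .
\]
Spinor products of forward null vectors satisfy $|\langle pq\rangle|^2=2p\cdot q$. The Schouten identity and the triangle inequality thus give
\[
d=\sqrt{(p_1\cdot q_1)(p_2\cdot q_2)}\le
\sqrt{(p_1\cdot q_2)(p_2\cdot q_1)}+\sqrt{(p_1\cdot p_2)(q_1\cdot q_2)},
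\]
and (\ref{new}) follows.

Conversely, assume the stated conditions. It suffices to find causal $Q_1,Q_2$ with $Q_i\cdot p_i=d$ and $W-Q_1-Q_2$ causal. Indeed, $q_i=Q_i-(Q_i^2/2d)\,p_i$ then solves (\ref{null}), the multiples of $p_i$ being absorbed into $K$. Note that $W$ is causal.

If $X_1X_2\ge d^2$, take $Q_i=d\,W/(d+X_i)$. The remainder is $W$ times the non-negative number $(X_1X_2-d^2)/[(d+X_1)(d+X_2)]$.

If $X_1X_2<d^2$, describe any vector $V$ by $(V\cdot p_1,V\cdot p_2,\zeta)$. Here $\zeta$ is its two-dimensional component orthogonal to $p_1$ and $p_2$, normalized so that
\[
\tfrac12(p_1\cdot p_2)V^2=(V\cdot p_1)(V\cdot p_2)-|\zeta|^2 .
\]
Then $W=(d+X_1,d+X_2,\zeta)$, and (\ref{new}) reads $|\zeta|\le\sqrt{dX_1}+\sqrt{dX_2}$. Split $\zeta=\zeta_1+\zeta_2$ with $|\zeta_1|\le\sqrt{dX_2}$ and $|\zeta_2|\le\sqrt{dX_1}$. The vectors $Q_1=(d,X_2,\zeta_1)$ and $Q_2=(X_1,d,\zeta_2)$ are causal and add up to $W$. This completes the proof.

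\subsection{Safe Events}

For the search we need the tangents to this region at the points where it shares its boundary with (\ref{old}). Given $\eps'$, draw one straight line through the points $\bv$ and $\bn_1$, and another through $-\bv$ and $\bn_2$. We call the event \emph{safe at} $\eps'$ if $|\bv|<1$ and the lines meet at a point $\mathbf u$ with $|\mathbf u|<1$. This property depends only on measured quantities and on $\eps'$.

\begin{result}
If a signal event is safe at $\eps'$, then the true masses obey, whatever $K$ was,
\begin{equation}
\boxed{\ M^2\le E^2\,(1-\bv^2)\Big(\frac{\eps'}{\eps}\Big)^{\tau},\qquad
\tau=\frac{2\,\bv\cdot(\bv-\ba)}{1-\bv^2},\qquad\bv=\bv(\eps')\ }
\label{power}
\end{equation}
\end{result}

For the proof put $u=(1,\mathbf u)$, which is timelike. Forward null vectors $p,q$ obey $2(u\cdot p)(u\cdot q)\ge u^2\,p\cdot q$, as one sees in the rest frame of $u$. Equality holds if $u$ is a linear combination of $p$ and $q$. Contracting the last equation of (\ref{null}) with $u$, and using $u\cdot K\ge0$, we obtain
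\begin{equation}
U_1d+U_2b\le1,\qquad
U_1=\frac{u^2}{2\,u\cdot P}\sum_i\frac1{u\cdot p_i},\qquad
U_2=\frac{u\cdot(p_1+p_2)}{u\cdot P}.
\label{lin}
\end{equation}
Both coefficients are positive. The derivation applies to any solution of (\ref{null}) with $d>0$, whether or not $b\ge1$.

For $x$ near $\eps'$, the momenta $Y_{1,2}=E(1,\pm\bv(x))$ provide such a solution, with $K=0$ and
\[
d(x)=Ex,\qquad b(x)=\frac{E\,[1-\bv(x)^2]}{2x}.
\]
At $x=\eps'$ the vector $u$ lies in the span of $Y_i$ and $p_i$ for both $i$, so (\ref{lin}) is saturated. With $u$ held fixed, the function $U_1d(x)+U_2b(x)$ therefore has a maximum there, equal to 1.

Put $w=U_1d(\eps')$, so that $0<w<1$. By (\ref{adef}), the logarithmic derivative of $b(x)$ with respect to $\ln x$ is $-1-\tau$ at $\eps'$. The condition for a maximum is thus $w=(1-w)(1+\tau)$. We now insert the true masses into (\ref{lin}) and use the inequality between weighted geometric and arithmetic means:
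\[
\Big(\frac{d}{d(\eps')}\Big)^{w}\Big(\frac{b}{b(\eps')}\Big)^{1-w}\le1 .
\]
Raising this to the power $1/(1-w)$ and using $M^2=2bd$ gives (\ref{power}).

\section{$e^-e^-$ Collisions}

\subsection{The Search}

Choose a resolution $\delta\le0.01$ and an integer $k\ge1$. Cover the range of assumption 5, including its edges, with a grid of $O(\delta^{-2})$ trial points $(\beta',\eps')$, spaced by at most $\delta/10$ in $\beta'^2$ and in $\ln\eps'$. Then proceed as follows:
\begin{enumerate}
\item Call an event a \emph{hit of sign} $\pm$ at a trial point if it is safe at $\eps'$ and
\begin{equation}
|\bv(\eps')^2-\beta'^2|\le\delta,\qquad\pm\tau\ge\beta'.
\label{hit}
\end{equation}
\item Call a trial point a \emph{focus} if it has at least $k$ hits of each sign. Claim a discovery if there is a focus.
\item Take a focus $(\beta_f,\eps_f)$ with the largest $\beta'$, {\em i.e.} with the lightest selectron. Report $M_f^2=E^2(1-\beta_f^2)$ and $m_f^2=M_f^2-2E\eps_f$.
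\end{enumerate}
We select the lightest focus and not the most populated one. Radiative events may create further foci, but Result 2 will prevent these from being appreciably too light.

\begin{result}
There are positive constants $c_0,c_1,C_1,C_2$, depending only on $E$ and $\eta$, with the following property. Put
\begin{equation}
p_B=\frac{C_1}{\delta^2}\frac{(C_2BL\delta)^k}{k!},\qquad
p_S=2e^{-\lambda}\sum_{j<k}\frac{\lambda^j}{j!},\qquad
\lambda=c_1A\rho L\delta^\gamma .
\label{probs}
\end{equation}
Without signal, a discovery is claimed with probability at most $p_B$. With a signal such that $\delta\le c_0\beta^2$, the probability is at least $1-p_B-p_S$ that a discovery is claimed and
\begin{equation}
\boxed{\ |M_f^2-M^2|\le\delta E^2,\qquad|m_f^2-m^2|\le3\,\delta E^2/\beta\ }
\label{err}
\end{equation}
\end{result}

Before giving the proof we draw the consequences. Let $\eta<1/2$ and fix $k>2/(1-\gamma)$. Thus $k=5$ suffices without radiation, and $k=6$ for $\eta=0.124$. Fix $\lambda$ large enough to make $p_S$ as small as desired. Then
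\begin{equation}
\delta\propto(A\rho L)^{-2/(1+2\eta)},\qquad
p_B\propto\delta^{\,k(1-\gamma)-2}\to0\quad(L\to\infty).
\label{rate}
\end{equation}
Both squared masses are therefore measured with errors of order $L^{-2}$ without radiation, and about $L^{-1.6}$ with it. By comparison, the energy spectrum used in Ref.~\cite{COR} is flat. Its extreme entries stay at a distance of order $L^{-1}$ from the endpoints, even with no radiation and no background.

Taking $\delta=c_0\beta^2$, we also see that a luminosity
\begin{equation}
\boxed{\ L_{e^-e^-}=\frac{\Lambda}{A\rho}\,\beta^{-1-2\eta}\ }
\label{Lee}
\end{equation}
suffices for discovery at small $\beta$. The number $\Lambda$ depends on the required efficiency but not on the background. The background only determines how small $\beta$ must be for $p_B$ to fall below a given level. The scan over both unknown masses is included in $p_B$.

\subsection{Background Hits}

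A hit has $\bv^2\le0.95^2+0.01$, so that $z_i\ge0.04$. The first condition in (\ref{hit}) confines $\bv$ to an area of at most $2\pi\delta$. By (\ref{bg}) and (\ref{jac}), the mean number of background hits at one trial point is at most $C_2BL\delta$.

A Poisson variable of mean $\mu$ reaches $k$ with probability at most $\mu^k/k!$. Summing over the grid, we find that, except with probability $p_B$, no trial point has $k$ background hits. This proves the first claim of Result 3.

\subsection{Signal Hits}

Let $(\beta_g,\eps_g)$ be a grid point within $\delta/20$ of the true point in both coordinates. We show that it receives on average at least $\lambda$ signal hits of each sign, uniformly in $\beta$.

Take the beams along the third axis, and write $s_0=\sin88^\circ$ and $\mathbf e=(1,0,0)$. Consider the reference configurations
\[
\bn^*_{1}=(s_0,\cos88^\circ,0),\qquad\bn^*_{2}=(-s_0,\cos88^\circ,0),\qquad
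\bv=\pm y\,\mathbf e,\quad0\le y\le0.95 .
\]
They pass the cuts, since the rapidities vanish, the acoplanarity is $4^\circ$, and $E_i\ge\eps'/1.95>5.1$ GeV. They are safe, since the two lines cross transversally on the second axis at
\[
|\mathbf u|=\frac{y\cos88^\circ}{s_0\mp y}<0.7 .
\]
Finally $\ba=\mathbf e/s_0$, so that $\tau/|\bv|=2(y\mp1/s_0)/(1-y^2)$. This is below $-2/1.95$ for the upper sign and above 2 for the lower sign.

All these quantities are continuous in $\bn_i$, $|\bv|$ and the direction of $\bv$, also at $|\bv|=0$. By compactness there is a fixed $r\le0.01$ with the following property. Suppose that the $\bn_i$ lie within an angle $r$ of $\bn_i^*$, that $\bv$ points within $r$ of $\pm\mathbf e$, and that $|\bv|\le0.95+r$. Then the event is accepted and safe, and
\begin{equation}
\mp\tau\ge1.01\,|\bv| .
\label{margin}
\end{equation}
In this neighbourhood $S$ is bounded away from zero. Hence $\bv$ is a Lipschitz function of the $\bn_i$ and of the ratios $\eps'/E_i$.

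Now select the signal events with $K^0\le\kappa\delta\sqrt s$, where $\kappa$ is a small constant. The pure boost to the rest frame of the pair has velocity $O(\kappa\delta)$. Moreover $\hat\beta^2=\beta^2-O(\kappa\delta)$ and $\hat\eps/\eps=1+O(\kappa\delta)$, where $\hat\eps=d/\hat E$. In that frame we require that
\begin{enumerate}
\item each $\hat\bn_i$ lies within $r/4$ of $\bn_i^*$;
\item the projection of the selectron direction $\hat\bn$ on the electron plane points within $r/4$ of $\pm(\hat\bn_1-\hat\bn_2)$;
\item the component of $\hat\bn$ normal to this plane is at most $\sqrt\delta/(2\beta)$ in modulus.
\end{enumerate}
The last two conditions leave $\hat\bn$ a solid angle $r\sqrt\delta/(2\beta)$. The densities of the electron directions are bounded below, because $\hat\beta\le0.95$. Also $\hat\beta\ge\beta/2$ for small $c_0$. The factor $\hat\beta$ in assumption 2 thus cancels the $1/\beta$ in the solid angle; this is where the S wave enters. With (\ref{soft}), the selected cross section for each sign is at least
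\[
\mbox{const}\times A\sqrt\delta\;\rho\,(\kappa\delta)^\eta\equiv c_1A\rho\,\delta^\gamma .
\]

It remains to check that the selected events are hits. In the rest frame of the pair, $\hat\bv(\hat\eps)$ is the projection of $\hat\beta\hat\bn$, and its square lies within $\delta/4$ of $\hat\beta^2$. The laboratory vector $\bv(\eps)$ differs from it by $O(\kappa\delta)$. By (\ref{adef}), replacing $\eps$ with $\eps_g$ moves $\bv$ by at most $\delta/10$ and $\bv^2$ by at most $\delta/5$. Therefore
\[
|\bv(\eps_g)^2-\beta_g^2|\le\frac\delta4+\frac\delta5+\frac\delta{20}+O(\kappa\delta)\le\delta
\]
for small enough $\kappa$.

Since $\delta\le c_0\beta^2$, these shifts turn $\bv$ and the $\bn_i$ by angles $O(c_0)$, and $|\bv|/\beta_g=1+O(c_0)$. For a sufficiently small $c_0\le0.01$ the event lies in the neighbourhood described above, and (\ref{margin}) gives $\mp\tau\ge\beta_g$. Hence $(\beta_g,\eps_g)$ is a focus, except with probability $p_S$.

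\subsection{Mass Determination}

Suppose that neither of the two exceptional cases occurs. Since $(\beta_g,\eps_g)$ is a focus,
\begin{equation}
\beta_f^2\ge\beta^2-\delta/20 .
\label{low}
\end{equation}
The chosen focus has fewer than $k$ background hits, so it has a signal hit of each sign. Put $x=\ln(\eps/\eps_f)$ and take the hit for which $\tau x\ge\beta_f|x|$. Result 2 and (\ref{hit}) give
\begin{equation}
(1-\beta^2)\,e^{\beta_f|x|}\le1-\beta_f^2+\delta .
\label{key}
\end{equation}
In particular $\beta_f^2\le\beta^2+\delta$. Together with (\ref{low}), this is the first bound in (\ref{err}).

By (\ref{low}), the right-hand side of (\ref{key}) is at most $1-\beta^2+1.05\,\delta$, and $\beta_f\ge0.99\beta$. Thus
\[
|x|\le\frac{1.07\,\delta}{\beta(1-\beta^2)}\le0.11 .
\]
Because $2E\eps\le E^2(1-\beta^2)$, it follows that
\[
2E|\eps_f-\eps|\le2E\eps\,(e^{|x|}-1)\le1.2\,\delta E^2/\beta .
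\]
Adding the error on $M^2$ gives the second bound in (\ref{err}), and Result 3 is proved. No upper bound on the number of radiative events has been used.

\subsection{Optimality}

\begin{result}
Fix masses in the interior of the search range. For large $L$ there are two hypotheses obeying our assumptions, one with these masses and one with neighbouring masses, such that any estimator of $M^2$ errs by at least $c\,M^2(AL)^{-1/\gamma}$ with probability at least $0.45$ under one of them. The same holds for $m^2$. The constant $c>0$ does not depend on $L$.
\end{result}

We use Le Cam's two-point method \cite{Tsy}. Both hypotheses have $d\sigma/d\Omega=A\hat\beta/4\pi$ and the same background.

The first has parameters $(M,\eps)$ and $K=(1-e^{-t})P$, where $\Prob(t\le x)=x^\eta$ on $[0,1]$. For $\eta=0$ this means $t=0$. The second has parameters $(Me^h,\eps e^h)$, with $t$ replaced by $\max(t-h,0)$. Both obey (\ref{soft}). The values of $M^2$ differ by at least $hM^2$, and so do those of $m^2$.

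Let $\sigma_t$ be the measure (\ref{dens}) for $\eps_t=\eps e^t$ and $1-\beta_t^2=(1-\beta^2)e^{2t}$, taken to be zero below threshold. At given $t$, the first hypothesis produces $\sigma_t$ and the second $\sigma_{\max(t,h)}$. They differ only if $t<h$, which has probability $h^\eta$.

For $t<h$, write both measures in the variable $\bv(\eps_t)$. By (\ref{adef}), $\sigma_h$ has the same form as $\sigma_t$, up to three changes:
(i) its normalization changes by a factor $1+O(h)$;
(ii) the radius of its disc changes by $O(h)$;
(iii) the centre of the disc moves by $O(h|\ba|)$.
The common factor $(z_1z_2)^{-2}$ is bounded on both discs.

Changing the radius and centre by at most $\xi$ changes the inverse square root by $O(\sqrt\xi)$ in integrated modulus. Indeed, the strip within $3\xi$ of the rim contributes $O(\sqrt\xi)$. The rest contributes $O(\xi\int_\xi^\infty y^{-3/2}dy)=O(\sqrt\xi)$, by the mean value theorem. For large $\xi$ the estimate is trivial.

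Here $\xi=O(h|\ba|)$, and $|\ba|^{1/2}$ has a finite angular average. The two cross sections thus differ by at most $CAh^\gamma$ in integrated modulus, and cuts can only reduce this difference. Choose $h$ such that $CALh^\gamma=0.1$. The two Poisson processes can then be realized so that they coincide with probability at least $0.9$. When they coincide, an estimate misses one of the two true values by at least $hM^2/2$. This proves Result 4. For $\eta>0$ the argument uses the fact that the spectrum is not known beyond (\ref{soft}). For $\eta=0$ it applies to perfectly known beams.

The same two hypotheses limit a threshold scan of total rates. At every beam energy $|\beta_t^2-\beta_h^2|\le2h$ for $t<h$, with $\beta_t=0$ below threshold. The total cross sections therefore differ by at most $\sqrt2Ah^\gamma$. The argument can be repeated run by run, even if each energy is chosen in the light of earlier counts. A single run anywhere in our range thus has the same exponent as the best such scan, and it yields the neutralino mass as well.

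The exponent in (\ref{Lee}) is also optimal. Suppose that the reverse bounds $d\sigma/d\Omega\le A'\hat\beta/4\pi$ and
\begin{equation}
\Prob\,(K^0\le x\sqrt s)\le\rho'x^\eta
\label{hard}
\end{equation}
hold. Pair production requires $K^0/\sqrt s\le1-M/E\le\beta^2$, and $\hat\beta\le\beta$. The mean number of pairs is therefore at most $A'\rho'L\beta^{1+2\eta}$. At luminosities much smaller than (\ref{Lee}), most likely no pair is produced at all.

\section{$e^+e^-$ Collisions}

If only one selectron, say $\tilde e_R$, is within reach, \ep\ collisions produce it in a P wave \cite{FP,FMZ}. We therefore assume $d\sigma/d\Omega\le A'\hat\beta^3/4\pi$, together with (\ref{hard}). We also assume that the background has a density $g\ge B'>0$ with respect to $d\omega$ wherever accepted signal events occur. The constant $B'$ may be arbitrarily small, so polarized beams are covered as long as some background remains.

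\begin{result}
For small $\beta$ and any analysis, the probability of claiming a discovery in the presence of the signal exceeds that in its absence by at most
\begin{equation}
C\,\big[L\,\beta^{4+4\eta}\ln(1/\beta)\big]^{1/2},
\label{nogo}
\end{equation}
where $C$ depends on $A'$, $\rho'$ and $B'$. This holds even if the masses, the beam spectrum and the background are known in advance.
\end{result}

Let $f$ be the density of the signal with respect to $d\omega$. The Poisson processes with and without signal have the Hellinger affinity $e^{-LH/2}$, where, integrating over the acceptance,
\[
H=\int d\omega\,\big(\sqrt{f+g}-\sqrt g\big)^2\le\int d\omega\,\varphi(f),
\qquad\varphi(f)=\frac{f^2}{f+B'} .
\]
The total variation distance of two distributions with affinity $\mathcal A$ is at most $\sqrt{1-\mathcal A^2}$ \cite{Tsy}. The difference of probabilities in question is thus at most $\sqrt{LH}$.

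Let $f_K$ be the signal density at given $K$. The values of $K$ which allow production have a total probability of at most $\rho'\beta^{2\eta}$. Since $\varphi$ is increasing and convex, Jensen's inequality gives
\[
H\le\sup_K\int d\omega\,\varphi(\rho'\beta^{2\eta}f_K).
\]
We evaluate the integral in the rest frame of the pair. The boost has velocity $O(\beta^2)$ and changes $d\omega$ by a bounded factor. With $y=(\hat\beta^2-\hat\bv^2)^{1/2}$, Eqs.~(\ref{jac}) and (\ref{dens}) and the additional P-wave factor $\hat\beta^2$ give
\[
\rho'\beta^{2\eta}f_K\le\frac{J}{Sy},\qquad J=\mbox{const}\times\beta^{2+2\eta}.
\]
At fixed directions the integral is then at most a constant times
\[
\int_0^\beta dy\;Sy\,\varphi\Big(\frac J{Sy}\Big)
=\int_0^\beta\frac{J^2\,dy}{J+B'Sy}
=\frac{J^2}{B'S}\ln\Big(1+\frac{B'S\beta}{J}\Big).
\]
The logarithm is $O(\ln(1/\beta))$, and the angular average of $1/S$ is $\pi/2$. This proves (\ref{nogo}).

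A discovery with fixed significance and efficiency therefore requires, as $\beta\to0$,
\begin{equation}
\boxed{\ \frac{L_{e^+e^-}}{L_{e^-e^-}}\ \ge\ \mbox{const}\times\frac{\beta^{-3-2\eta}}{\ln(1/\beta)}\ }
\end{equation}
The known ratio of the cross sections accounts only for $\beta^{-2}$. The further factor arises because a bounded number of signal events suffices in the \ee\ mode, while the number needed in the \ep\ mode diverges. The comparison does not cover mixed $\tilde e_L\tilde e_R$ pairs, which \ep\ collisions produce in an S wave if both states are accessible.

\section{Summary and Conclusions}

We have analysed selectron pair production with unknown energy losses and unknown backgrounds. The results are as follows:

\begin{description}
\item[\underline{Kinematics:}]
\item{$\oplus$} The masses allowed by one event under arbitrary radiation are given exactly by (\ref{new}). Results 1 and 2 do not depend on spins or couplings. They also apply to charginos decaying into a lepton and an invisible sneutrino, and to photon collisions if $E$ is the highest photon energy.

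\item[\underline{\boldmath$e^-e^-$ Collisions:}]
\item{$\oplus$} One run determines {\bf both masses} with errors of order $L^{-2/(1+2\eta)}$. This exponent is optimal under our assumptions.
\item{$\oplus$} {\bf Discovery} is possible down to $\beta^2\sim L^{-2/(1+2\eta)}\approx L^{-1.6}$. Up to a constant factor this is the reach of an experiment with no background.
\item{$\ominus$} The constants in the proofs are far from optimized. We make no numerical claim against detailed threshold studies such as Refs.~\cite{FP,FMZ}.

\item[\underline{\boldmath$e^+e^-$ Collisions:}]
\item{$\ominus$} No analysis of P-wave production reaches below $\beta^2\sim(L\ln L)^{-1/(2+2\eta)}\approx(L\ln L)^{-0.44}$.
\end{description}

These power laws are statements about narrow selectrons and an ideal detector. They cannot be extrapolated below the scale set by the width, the momentum resolution and the beam energy spread. Final state radiation and off-shell production \cite{Yang} are not included either.

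The kinematic bound itself is stable against bounded errors. Suppose that the measured energies, and the values of $d$ and $b$ for each selectron, are off by factors between $e^{-\chi}$ and $e^{\chi}$. Each term of (\ref{lin}) then changes by at most a factor $e^{2\chi}$, and (\ref{power}) holds with $(M,\eps)$ replaced by $e^{-2\chi}(M,\eps)$. Unbounded tails require a separate study.

The gain in useful events is already sizeable at moderate resolutions. For $\delta\ll\beta^2\ll1$ and no radiation, Eq.~(\ref{dens}) places a fraction $\sqrt\delta/\beta$ of the events within $\delta$ of the boundary. Only a fraction $\delta/\beta^2$ has an electron in the intervals through which the energy endpoints move when $\beta^2$ changes by $\delta$. For $\beta=0.3$ and $\delta=10^{-3}$, these leading order estimates are about 10\% and 1\%. A detector simulation is needed to determine how much of this gain an experiment can retain.

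\end{document}
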